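\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Siegel domains and unbounded convex sets with collinear section centroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body for which the centroids of each family of parallel hyperplane sections are collinear is an ellipsoid. The unbounded convex sets with this property are studied here, without regularity assumptions. Such a set, if it contains no line, is shown to be swept out by the translates of a single slice along the graph of a quadratic map, in the manner of a Siegel domain. Those with simplicial recession cone are classified: they are the real Siegel domains and the members of one explicit family with affinely homogeneous boundaries. In particular, there are analytic strictly convex examples with recession cones of every intermediate dimension, a case left open by Borentain. His question whether a full-dimensional recession cone forces the boundary to be an affine sphere is answered for decomposable cones.
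\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $E$ be an $n$-dimensional real vector space with a fixed Lebesgue measure. A subset $\Om\subset E$ is called \emph{proper} here if it is closed, convex, and unbounded, has nonempty interior, and contains no line. Its \emph{recession cone} $C=\{v:\Om+v\subset\Om\}$ is a nonzero pointed closed convex cone. Let $U\subset E^{\ast}$ be the open cone of linear forms positive on $C\setminus\{0\}$. The level hyperplanes of a form $u$ have bounded intersections with $\Om$ exactly when $\pm u\in U$. For $u\in U$ put
\begin{align}\label{hz}
&h_{\Om}(u)=\min_{\Om}u,& &Z_{\Om}(u)=\int_{\Om}e^{-u(x)}\,dx .
\end{align}
The set $\Om$ has the \emph{centroid property} if, for each $u\in U$, the centroids of the sections $\Om\cap\{u=h_{\Om}(u)+\tau\}$, $\tau>0$, lie on a line.

Let $C$ be a pointed closed convex cone spanning a vector space $V$. A quadratic map $Q:W\to V$ is \emph{$C$-positive} if $Q(y)\in C\setminus\{0\}$ for $y\neq0$. For a proper set $B\subset V$ with recession cone $C$ define
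\begin{align}\label{siegel}
\Sg(B,Q)=\{(x,y)\in V\oplus W: x-Q(y)\in B\}.
\end{align}
The set $\Sg(C,Q)$ is a closed \emph{real Siegel domain} in the sense of E.~B. Vinberg \cite{Vinberg}. The case $W=\{0\}$ is allowed. Write $\Delta(\xi)$ for the determinant of the quadratic form $Q_{\xi}=\xi\circ Q$, with $\Delta=1$ if $W=\{0\}$.

The first main result reduces the study of the centroid property to the span of the recession cone.

\begin{theorem}\label{structuretheorem}
Let $\Om\subset E$ be proper, with recession cone $C$ spanning a subspace $V$ of dimension $m$. Then $\Om$ has the centroid property if and only if there are a complement $W$ of $V$, a $C$-positive quadratic map $Q:W\to V$, and a proper set $B\subset V$ with recession cone $C$, such that $\Om=\Sg(B,Q)$ and
\begin{align}\label{rk}
R=e^{h_{B}}Z_{B}/Z_{C}\quad\text{is a function of}\quad \kappa=\bigl(\Delta^{1/2}/Z_{C}\bigr)^{2/(n+m)}.
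\end{align}
\end{theorem}

A cone is \emph{simplicial} if it is generated by linearly independent vectors. Every pointed closed convex cone of dimension at most two is simplicial. For such cones the condition \eqref{rk} can be solved completely.

\begin{theorem}\label{classificationtheorem}
A proper set in $\R^{n}$ with simplicial recession cone of dimension $m$ has the centroid property if and only if it is affinely equivalent to a real Siegel domain or to one of the sets
\begin{align}\label{model}
\Om_{p_{1},\dots,p_{m}}=\Bigl\{(x,y): x_{i}>|y_{i}|^{2}\ \text{for all $i$},\ \ \prod_{i=1}^{m}(x_{i}-|y_{i}|^{2})^{p_{i}+2}\geq1\Bigr\},
\end{align}
where $x_{i}\in\R$, $y_{i}\in\R^{p_{i}}$, $p_{i}\geq0$, and $p_{1}+\dots+p_{m}=n-m$. The boundary of \eqref{model} is analytic and has definite second fundamental form.
\end{theorem}

A cone is \emph{decomposable} if it is the sum of two nonzero cones whose spans meet only at the origin.

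\begin{theorem}\label{spheretheorem}
Let $\Om\subset\R^{n}$ be a proper set with the centroid property, and suppose its recession cone $C$ is $n$-dimensional and decomposable. Then either $\Om$ is a translate of $C$, or $\partial\Om$ is a hyperbolic affine sphere asymptotic to a translate of $C$.
\end{theorem}

M. Meyer and S. Reisner \cite{MR} proved that a convex body with collinear section centroids is an ellipsoid. The extension of their theorem to unbounded sets was taken up by A. Borentain \cite{Borentain}, who sought conditions forcing the boundary to be a quadric. He divided the problem according to the recession cone and left two cases open.

In one of these (Case 4 of \cite{Borentain}) the cone has dimension $1<m<n$. Borentain observed that the centroid lines are then parallel to a fixed $m$-dimensional subspace. No quadric bounds a proper set of this kind, so a characterization of quadrics would require the case to be empty. By Theorem \ref{classificationtheorem} it contains analytic strictly convex sets for every such $m$ and $n$. Theorem \ref{structuretheorem} gives the form of all its members, and Theorem \ref{classificationtheorem} lists them when $m=2$. In particular, in $\R^{3}$ there is up to affine equivalence exactly one with smooth boundary, and its boundary is a component of the surface
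\begin{align}\label{surface}
x_{2}^{2}(x_{1}-y^{2})^{3}=1.
\end{align}
In the other case (Case 3 of \cite{Borentain}) the cone is full-dimensional and the boundary is not asymptotic to it. The question asked there is whether the boundary must be an affine sphere. Theorem \ref{spheretheorem} answers this for decomposable cones. It is not answered here for indecomposable cones, nor are all solutions of \eqref{rk} found for cones that are not simplicial. No result of \cite{Borentain} is used below. Note that, with the definition given above, the nonquadratic affine sphere $x_{1}\cdots x_{n}=1$, $n\geq3$, bounds a set with the centroid property.

The hypersurfaces that appear are familiar from another context. The surface \eqref{surface} occurs in the classification of unimodular affinely homogeneous surfaces \cite{NS}, and the boundaries of the sets \eqref{model} are compositions of paraboloids of the kind considered by F. Dillen and L. Vrancken \cite{DV}. They are level sets of the characteristic functions of homogeneous convex domains, and that they have the centroid property follows quickly from their homogeneity. The main work is in the converse, where no symmetry is assumed.

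Archimedes found that the area of a parabolic segment is a fixed multiple of that of its inscribed triangle. Equivalently, in each direction the area is proportional to a power of the height. Characterizations of paraboloids among smooth convex hypersurfaces by the volumes of caps were given by D.-S. Kim and Y.~H. Kim \cite{KK}. Without smoothness, Theorem \ref{structuretheorem} yields the following.

\begin{corollary}\label{archimedes}
A proper set $\Om$ is affinely equivalent to a real Siegel domain if and only if, for each $u\in U$, the volume of $\Om\cap\{u\leq h_{\Om}(u)+\tau\}$ is proportional to a power of $\tau$. The exponent is then $(n+m)/2$, where $m$ is the dimension of the recession cone.
\end{corollary}

Section \ref{laplacesection} expresses the centroid property as a functional equation for $\log Z_{\Om}$. The study of convex sets through this function and the covariances given by its Hessian is standard; see, for example, \cite{Klartag}. In section \ref{reductionsection} the equation is used to show that a certain log-concave marginal is Gaussian, and Theorem \ref{structuretheorem} is deduced. Section \ref{decomposablesection} shows that for a decomposable cone the function $\kappa$ solves a Monge-Amp\`ere equation unless $B$ is a cone. Section \ref{simplicialsection} solves that equation for simplicial cones, and section \ref{examplesection} contains examples.

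\section{Centroids of sections and the Laplace transform}\label{laplacesection}
Let $\Om$ be proper, and omit the subscripts in \eqref{hz}. Locally uniformly in $u\in U$ there is a bound $u(x)\geq c|x|-c'$ on $\Om$ with $c>0$. Hence $\Phi=\log Z$ is analytic on $U$. The gradient of a function on $U$ is regarded as an element of $E$. The probability measure on $\Om$ with density $e^{-u}/Z(u)$ has mean $\mu(u)=-\nabla\Phi(u)$ and positive definite covariance $\Sigma(u)=\hess\Phi(u)$. The function $h$ is concave and homogeneous, where \emph{homogeneous}, applied to a function, always means positively homogeneous of degree one.

\begin{lemma}\label{basiclemma}
Let $\Om$ be proper and $u\in U$.
\begin{enumerate}
\item\label{b1} $\Phi(tu)/t\to-h(u)$ as $t\to\infty$.
\item\label{b2} If $u_{0}\geq0$ on $C$, then $h(u_{0}+\epsilon u)\to\inf_{\Om}u_{0}$ as $\epsilon\downarrow0$. Consequently $\Om$ is the intersection of the half-spaces $\{v\geq h(v)\}$, $v\in U$.
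\item\label{b3} If $C$ spans $E$, then $t^{n}Z(tu)\to Z_{C}(u)$ as $t\downarrow0$. Moreover, $e^{h(u)}Z(u)\geq Z_{C}(u)$, with equality only if $\Om$ is a translate of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim \eqref{b1} is the convergence of the $L^{t}$ norm of $e^{-u}$ to its supremum. For $x\in\Om$,
\[
\inf_{\Om}u_{0}+\epsilon h(u)\leq h(u_{0}+\epsilon u)\leq u_{0}(x)+\epsilon u(x).
\]
This gives \eqref{b2}, because a form bounded below on $\Om$ is nonnegative on $C$. For \eqref{b3}, translate so that the minimum of $u$ is attained at $0$. Then $C\subset\Om$, and the sets $t\Om$ decrease to $C$ as $t\downarrow0$.
\end{proof}

\begin{lemma}\label{equationlemma}
For a proper set $\Om$ the following are equivalent.
\begin{enumerate}
\item\label{e1} $\Om$ has the centroid property.
\item\label{e2} For each $u\in U$ the points $\mu(tu)$, $t>0$, are collinear.
\item\label{e3} There are a homogeneous function $k:U\to(0,\infty)$ and a function $G:(0,\infty)\to\R$ such that
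\begin{align}\label{functional}
\Phi=-h+G\circ k.
\end{align}
\end{enumerate}
In this case $h$, $k$, and $G$ are analytic, the centroid line determined by $u$ is $\nabla h(u)+\R\nabla k(u)$, and $\nabla k(u)\in C$.
\end{lemma}
\begin{proof}
Fix $u$, and let $c(\tau)$ and $A(\tau)$ be the centroid and the area of the section at height $h(u)+\tau$. For an affine function $\lambda$,
\[
\lambda(\mu(tu))\int_{0}^{\infty}A(\tau)e^{-t\tau}\,d\tau=\int_{0}^{\infty}\lambda(c(\tau))A(\tau)e^{-t\tau}\,d\tau.
\]
By the injectivity of the Laplace transform, $\lambda$ vanishes at every $\mu(tu)$ if and only if it vanishes at every $c(\tau)$. So \eqref{e1} and \eqref{e2} are equivalent, with the same line.

Suppose \eqref{e2}. Since $\tfrac{d}{dt}\mu(tu)=-\Sigma(tu)u$, the vector $b(u)=\Sigma(u)u/u(\Sigma(u)u)$ is the direction of the line, normalized by $u(b(u))=1$. Hence $b(tu)=b(u)/t$. Regard $b$ as a one-form $\beta$ on $U$, and let $X$ be the radial vector field. Then $\beta(X)=1$ and $\mathcal{L}_{X}\beta=0$, so $\iota_{X}d\beta=0$.

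The function $S(u)=\Phi(u)+u(\mu(u))$ has gradient $-\Sigma(u)u$, so $\beta$ is a nonzero multiple of $dS$, and $\beta\wedge d\beta=0$. Contracting this with $X$ gives $d\beta=0$. As $U$ is convex, $\beta=d\log k$ for some $k>0$, and $k$ is homogeneous because $\beta(X)=1$. The level sets of $k$ are connected, being images of $U$ under radial projection. Therefore $S=s\circ k$ for a function $s$. Now
\[
\frac{d}{dt}\frac{\Phi(tu)}{t}=-\frac{S(tu)}{t^{2}}=-\frac{s(tk(u))}{t^{2}}.
\]
Integrating from $1$ to $\infty$ and using Lemma \ref{basiclemma}\eqref{b1} yields \eqref{functional}.

Suppose \eqref{e3}, and choose $u_{0}$ with $k(u_{0})=1$. Then $G(t)=\Phi(tu_{0})+th(u_{0})$ is analytic and $G''>0$. The function $t\mapsto G(2t)-2G(t)$ has positive derivative, and its value at $k(u)$ is $\Phi(2u)-2\Phi(u)$. Hence $k$ is analytic, and then so is $h$. Differentiating \eqref{functional} gives
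\[
\mu(tu)=\nabla h(u)-G'(tk(u))\nabla k(u),
\]
which proves \eqref{e2} and identifies the line. Since $\Om$ has infinite volume, $G(t)\to\infty$ as $t\downarrow0$, and so $G'(t)\to-\infty$. As $\mu(tu)\in\Om$, it follows that $\nabla k(u)\in C$.
\end{proof}

Three standard facts about log-concave probability densities are needed; see \cite{Prekopa} and section 5 of \cite{LV}.
\begin{itemize}
\item[(L1)] A marginal of a log-concave function is log-concave.
\item[(L2)] For a log-concave density on $\R$ with variance $\sigma^{2}$, the $j$th central moment, and hence, for $j\geq2$, the $j$th cumulant, is bounded in absolute value by $c_{j}\sigma^{j}$, with $c_{j}$ depending only on $j$.
\item[(L3)] For a log-concave density $f$ on $\R^{m}$ with covariance $\Sigma$, the product $(\sup f)^{2}\det\Sigma$ lies between two positive constants depending only on $m$.
\end{itemize}

\section{Reduction to the span of the recession cone}\label{reductionsection}
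In this section $V$ is the span of $C$ and $W$ is a complement, of dimension $\nu=n-m$. Points are written $(x,y)\in V\oplus W$ and forms are written $(\xi,\eta)$. Then $U=U_{0}\times W^{\ast}$, where $U_{0}\subset V^{\ast}$ comprises the forms positive on $C\setminus\{0\}$. Let $\Om_{y}=\{x\in V:(x,y)\in\Om\}$, and let $Z_{y}$ and $h_{y}$ be the functions \eqref{hz} of this slice, defined on $U_{0}$.

\begin{lemma}\label{gaussianlemma}
Suppose $\Om$ has the centroid property. Then each $\Om_{y}$ is a proper subset of $V$ with recession cone $C$, and
\begin{align}\label{slices}
&Z_{y}(\xi)=Z_{0}(\xi)e^{-L(\xi,y)-P(\xi,y)},& &h_{y}(\xi)=h_{0}(\xi)+L(\xi,y)+P(\xi,y).
\end{align}
Here $L$ and $P$ are analytic and homogeneous in $\xi$, $L$ is linear in $y$, and $P$ is a positive definite quadratic form in $y$.
\end{lemma}
\begin{proof}
By Lemma \ref{equationlemma}, $\nabla k$ takes values in $V$, so $k$ does not depend on $\eta$. Fix $\xi\in U_{0}$. For $t>0$ let $Y_{t}$ be a random vector in $W$ with density $y\mapsto Z_{y}(t\xi)/Z(t\xi,0)$. This density is log-concave by (L1). By \eqref{functional},
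\begin{align}\label{mgf}
\log\mathbb{E}\,e^{-\eta(Y_{t})}=\Phi(t\xi,\eta)-\Phi(t\xi,0)=-t\bigl(h(\xi,\eta/t)-h(\xi,0)\bigr).
\end{align}
For $\eta\neq0$, the $j$th cumulant $\gamma_{j}(t)$ of $\eta(Y_{t})$ therefore equals $t^{1-j}\gamma_{j}(1)$, and
\[
\frac{\gamma_{j}(t)}{\gamma_{2}(t)^{j/2}}=t^{1-j/2}\frac{\gamma_{j}(1)}{\gamma_{2}(1)^{j/2}}.
\]
By (L1) and (L2) the left side is bounded independently of $t$. Letting $t\downarrow0$ shows $\gamma_{j}(1)=0$ for $j\geq3$. So the analytic function \eqref{mgf} is a polynomial of degree two in $\eta$. That is, $Y_{t}$ is a nondegenerate Gaussian, with mean independent of $t$ and covariance proportional to $1/t$. The mean and covariance are analytic in $\xi$.

A finite log-concave function that is positive almost everywhere is continuous, so the density of $Y_{t}$ equals the Gaussian density at every $y$. This proves the first identity of \eqref{slices}. In particular $\Om_{y}$ has nonempty interior in $V$, and, as a nonempty slice of $\Om$, it has recession cone $C\cap V=C$. The second identity follows from Lemma \ref{basiclemma}\eqref{b1}.
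\end{proof}

\begin{lemma}\label{linearlemma}
The functions $P$ and $L$ of Lemma \ref{gaussianlemma} are linear in $\xi$.
\end{lemma}
\begin{proof}
Fix $y$, write $P$ and $L$ for $P(\cdot,y)$ and $L(\cdot,y)$, and let $A_{s}=s^{-2}\Om_{sy}$. By \eqref{slices} and Lemma \ref{basiclemma}\eqref{b3}, as $s\to\infty$,
\begin{align*}
h_{A_{s}}&=s^{-2}h_{0}+s^{-1}L+P\longrightarrow P,\\
Z_{A_{s}}(\xi)&=s^{-2m}Z_{0}(s^{-2}\xi)e^{-L(\xi)/s-P(\xi)}\longrightarrow Z_{C}(\xi)e^{-P(\xi)}.
\end{align*}
Let $\xi,\xi'\in U_{0}$, and let $z_{s}$ and $z_{s}'$ be points at which they attain their minima on $A_{s}$. These points are supergradients of the concave function $h_{A_{s}}$ at $\xi$ and $\xi'$. By Theorem 24.5 of \cite{Rockafellar} they converge to $z=\nabla P(\xi)$ and $z'=\nabla P(\xi')$. Since $A_{s}$ contains $z_{s}+C$ and $z_{s}'+C$, and $\xi(z)=P(\xi)$, Fatou's lemma gives
\[
\int_{(z+C)\cup(z'+C)}e^{-\xi}\leq Z_{C}(\xi)e^{-P(\xi)}=\int_{z+C}e^{-\xi}.
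\]
As $C$ is the closure of its interior in $V$, this forces $z'\in z+C$. By symmetry $z\in z'+C$, and so $z=z'$ because $C$ is pointed. Thus $\nabla P$ is constant and $P$ is linear.

It follows that $h_{sy}-s^{2}P=h_{0}+sL$ is concave for every real $s$. Letting $s\to\pm\infty$ shows that $L$ and $-L$ are concave. Being homogeneous, $L$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structuretheorem}]
Suppose $\Om$ has the centroid property. By Lemma \ref{linearlemma}, $L(\xi,y)=\xi(Ty)$ and $P(\xi,y)=\xi(Q(y))$, with $T:W\to V$ linear and $Q:W\to V$ quadratic. Since $P(\xi,y)>0$ for $\xi\in U_{0}$ and $y\neq0$, $Q$ is $C$-positive. By \eqref{slices} and Lemma \ref{basiclemma}\eqref{b2}, $\Om_{y}=\Om_{0}+Ty+Q(y)$. After replacing $W$ by the graph of $T$, this reads $\Om=\Sg(B,Q)$ with $B=\Om_{0}$.

It remains to decide when a set $\Sg(B,Q)$ has the centroid property. Any such set is convex, because
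\[
(1-\lambda)Q(y)+\lambda Q(y')-Q((1-\lambda)y+\lambda y')=\lambda(1-\lambda)Q(y-y')\in C
\]
for $0\leq\lambda\leq1$. Its recession cone is $C$, because $\xi(x)\geq h_{B}(\xi)+Q_{\xi}(y)$ on it. Completing the square in $y$ gives
\begin{align}\label{hsiegel}
&h(\xi,\eta)=h_{B}(\xi)-\tfrac14Q_{\xi}^{-1}(\eta),& &Z(\xi,\eta)=\pi^{\nu/2}\Delta(\xi)^{-1/2}Z_{B}(\xi)e^{Q_{\xi}^{-1}(\eta)/4}.
\end{align}
Put $a=(n+m)/2=m+\nu/2$. Then $\kappa=(\Delta^{1/2}/Z_{C})^{1/a}$ is homogeneous, and
\begin{align}\label{ehz}
e^{h}Z=\pi^{\nu/2}\kappa^{-a}R.
\end{align}
If $R$ is a function of $\kappa$, then \eqref{functional} holds with $k=\kappa$. Conversely, suppose \eqref{functional} holds. By Lemma \ref{basiclemma}\eqref{b3}, $R(t\xi)\to1$ as $t\downarrow0$, so by \eqref{ehz}
\[
\lim_{t\downarrow0}(tk)^{a}e^{G(tk)}=\pi^{\nu/2}(k/\kappa)^{a}.
\]
The left side does not depend on the point of $U$. Hence $k$ is a constant multiple of $\kappa$, and $R$ is a function of $\kappa$.
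\end{proof}

\begin{proof}[Proof of Corollary \ref{archimedes}]
If $v_{u}(\tau)$ is the volume in question, then
\[
e^{th(u)}Z(tu)=\int_{0}^{\infty}e^{-t\tau}\,dv_{u}(\tau).
\]
So $v_{u}$ is proportional to $\tau^{b(u)}$ if and only if this function is proportional to $t^{-b(u)}$. For a Siegel domain $R=1$, and \eqref{ehz} gives $b(u)=a$.

Conversely, suppose the exponents $b(u)$ exist. For $u,u'\in U$ there are $\lambda,c>0$ with $u'\leq\lambda u+c$ on $\Om$, so $Z(tu')\geq e^{-ct}Z(\lambda tu)$. Letting $t\downarrow0$ gives $b(u')\geq b(u)$. Thus $b$ is constant, and \eqref{functional} holds with $k=(e^{h}Z)^{-1/b}$. By Theorem \ref{structuretheorem}, $\Om=\Sg(B,Q)$. By \eqref{ehz}, $R(t\xi)$ is proportional to a power of $t$. As it tends to $1$ when $t\downarrow0$, $R=1$. By Lemma \ref{basiclemma}\eqref{b3}, $B$ is a translate of $C$.
\end{proof}

\section{Decomposable recession cones and a Monge-Amp\`ere equation}\label{decomposablesection}
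Throughout this section $\Sg(B,Q)$ has the centroid property, $h$ denotes $h_{B}$, and $a=m+\nu/2$. By section \ref{reductionsection} and Lemma \ref{equationlemma},
\begin{align}\label{reduced}
\log Z_{B}=\log Z_{C}-h+g\circ\kappa
\end{align}
on $U_{0}$, with $h$ and $g$ analytic. For $\xi\in U_{0}$ define a norm on $V^{\ast}$ by
\[
|\theta|_{\xi}=\inf\{r>0:|\theta(x)|\leq r\xi(x)\ \text{for all}\ x\in C\}.
\]

\begin{lemma}\label{hessianlemma}
There is a constant $c$ such that $|(\hess h)_{\xi}(\theta,\theta')|\leq c\,\kappa(\xi)|\theta|_{\xi}|\theta'|_{\xi}$ for all $\xi\in U_{0}$ and $\theta,\theta'\in V^{\ast}$.
\end{lemma}
\begin{proof}
By homogeneity and polarization it suffices to bound $(\hess h)_{\xi}(\theta,\theta)$ when $\kappa(\xi)=1$ and $|\theta|_{\xi}\leq1$.

For the probability measure on $C$ with density $e^{-\xi}/Z_{C}(\xi)$, the function $\xi$ has mean $m$ and second moment $m(m+1)$. So the first and second derivatives of $\log Z_{C}$ in the direction $\theta$ are bounded by these numbers. Since $-Q_{\xi}\leq Q_{\theta}\leq Q_{\xi}$, those of $\log\Delta$ are bounded by $\nu$. Hence the second derivative of $g\circ\kappa$ in the direction $\theta$ is bounded. By \eqref{reduced} it remains to bound $\Sigma_{B}(\theta,\theta)$, where $\Sigma_{B}=\hess\log Z_{B}$.

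Let $\Sigma_{C}=\hess\log Z_{C}$ and $r=e^{g(1)}$, and let $z$ minimize $\xi$ on $B$. The normalized densities $f_{B}$ and $f_{z+C}$ proportional to $e^{-\xi}$ on $B$ and on $z+C\subset B$ satisfy
\begin{align*}
&f_{B}\geq r^{-1}f_{z+C},& &\sup f_{B}=r^{-1}\sup f_{z+C}.
\end{align*}
The first relation gives $\Sigma_{B}\geq r^{-1}\Sigma_{C}$. The second, with (L3), bounds $\det\Sigma_{B}/\det\Sigma_{C}$ from above in terms of $m$ and $r$. So all eigenvalues of $\Sigma_{B}$ relative to $\Sigma_{C}$ are bounded above in terms of $m$ and $r$.
\end{proof}

\begin{lemma}\label{asymptoticlemma}
If $C$ is decomposable, then, after a translation of $B$, there holds $\inf_{B}\xi_{0}=0$ for every $\xi_{0}\in\partial U_{0}$. In particular $B\subset C$.
\end{lemma}
\begin{proof}
Write $V=V_{1}\oplus V_{2}$, $C=C_{1}+C_{2}$, and $\xi=(\xi_{1},\xi_{2})$. The norm $|(\theta_{1},\theta_{2})|_{\xi}$ is the larger of $|\theta_{1}|_{\xi_{1}}$ and $|\theta_{2}|_{\xi_{2}}$. For $\lambda\geq1$ let $\xi^{\lambda}=(\lambda\xi_{1},\xi_{2})$. Since $Z_{C}(\xi^{\lambda})=\lambda^{-\dim V_{1}}Z_{C}(\xi)$, $Q_{\xi^{\lambda}}\leq\lambda Q_{\xi}$, and $\dim V_{1}\leq m-1$,
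\[
\kappa(\xi^{\lambda})\leq\lambda^{1-1/a}\kappa(\xi).
\]
For $\theta\in V_{1}^{\ast}$ let $F_{\lambda}(\xi)=dh_{\xi^{\lambda}}(\theta,0)$. By Lemma \ref{hessianlemma}, for $\theta'\in V^{\ast}$,
\begin{align*}
|\partial_{\lambda}F_{\lambda}(\xi)|&\leq c\,\kappa(\xi)|\theta|_{\xi_{1}}\lambda^{-1-1/a},&
|(dF_{\lambda})_{\xi}(\theta')|&\leq c\,\kappa(\xi)|\theta|_{\xi_{1}}|\theta'|_{\xi}\lambda^{-1/a}.
\end{align*}
By the first bound $F_{\lambda}(\xi)$ converges as $\lambda\to\infty$. By the second the limit does not depend on $\xi$, so it equals $\theta(b_{1})$ for a fixed $b_{1}\in V_{1}$. Integrating the first bound with $\theta=\xi_{1}$ gives
\[
|dh_{\xi}(\xi_{1},0)-\xi_{1}(b_{1})|\leq ca\kappa(\xi).
\]
The same argument applies to the second factor. Adding the two estimates and using Euler's identity yields $|h(\xi)-\xi(b_{1}+b_{2})|\leq2ca\kappa(\xi)$. After translating $B$, therefore, $|h|\leq2ca\kappa$.

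As $\xi\to\xi_{0}\in\partial U_{0}$, $Z_{C}(\xi)\to\infty$ by Fatou's lemma, so $\kappa(\xi)\to0$. The first claim now follows from Lemma \ref{basiclemma}\eqref{b2}. The second follows because $C$ is the intersection of its supporting half-spaces.
\end{proof}

\begin{lemma}\label{proportionallemma}
In the situation of Lemma \ref{asymptoticlemma}, $h=\tau\kappa$ for a constant $\tau\geq0$.
\end{lemma}
\begin{proof}
Fix $e$ in the interior of $B$. Each point of $C$ is uniquely $z+re$ with $z\in\partial C$ and $r\geq0$. In these coordinates Lebesgue measure is $d\sigma(z)\,dr$, where $\sigma$ is the pullback to $\partial C$ of a Lebesgue measure on $V/\R e$, and $\int e^{-\xi}d\sigma=\xi(e)Z_{C}(\xi)$ is finite. Let $\rho(z)=\min\{r:z+re\in B\}$, so that $0\leq\rho\leq1$. Then
\begin{align}\label{deficit}
0\leq Z_{C}(\xi)-Z_{tB}(\xi)\leq t\int_{\partial C}\rho(z/t)e^{-\xi(z)}\,d\sigma(z).
\end{align}
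At almost every $z\in\partial C$ there is a unique supporting hyperplane $\ker\xi_{0}$, with $\xi_{0}\in\partial U_{0}$. Given such a $z$ and $r>0$, Lemma \ref{asymptoticlemma} provides $b\in B$ with $\xi_{0}(re-b)>0$. For small $t>0$ the point $z+t(re-b)$ then lies in $C$, so $z/t+re\in b+C\subset B$. Thus $\rho(z/t)\to0$ as $t\downarrow0$, and by dominated convergence \eqref{deficit} is $o(t)$.

By \eqref{reduced}, $\log(Z_{tB}(\xi)/Z_{C}(\xi))=-th(\xi)+g(t\kappa(\xi))$. Hence $g(t\kappa(\xi))/t\to h(\xi)$. This shows that $\tau=\lim_{t\downarrow0}g(t)/t$ exists and $h=\tau\kappa$. Since $B\subset C$, $\tau\geq0$.
\end{proof}

\begin{lemma}\label{malemma}
If $\tau=0$ in Lemma \ref{proportionallemma}, then $B=C$. If $\tau>0$, then there is a constant $c_{0}>0$ such that
\begin{align}\label{ma}
\det\hess(-\log\kappa)=c_{0}Z_{C}^{2}.
\end{align}
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{basiclemma}\eqref{b2}. Let $\tau>0$. The matrix $N=\hess(-\log\kappa)$ is positive definite, because $\hess\log Z_{C}$ is and $-\log\Delta$ is convex. By homogeneity $N\xi=\nabla\log\kappa$ and $N(\xi,\xi)=1$, so
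\[
-\kappa^{-1}\hess\kappa=N-(N\xi)\otimes(N\xi).
\]
Choose coordinates $(x',x_{m})$ on $V$ whose last basis vector is interior to $C$. For $\xi=(s,1)\in U_{0}$ put $H(s)=h(s,1)$. Express $N$ in the basis of $V^{\ast}$ consisting of the first $m-1$ dual basis vectors and $\xi$. The preceding formula shows that $-H^{-1}\hess H$ is the Schur complement of the entry $N(\xi,\xi)=1$. Hence $\hess H$ is negative definite and
\begin{align}\label{schur}
\det(-\hess H)=H^{m-1}\det N.
\end{align}

The set $B$ is the epigraph of a convex function $f(x')$, and $H(s)=\min(s\cdot x'+f(x'))$. By Legendre duality, $f$ is analytic near the unique minimizer $\nabla H(s)$, where its Hessian is $(-\hess H)^{-1}$. Laplace's method gives, as $t\to\infty$,
\[
Z_{B}(t\xi)=\frac1t\int e^{-t(s\cdot x'+f(x'))}\,dx'\sim\frac{e^{-tH(s)}}{t}\Bigl(\frac{2\pi}{t}\Bigr)^{(m-1)/2}\det(-\hess H)^{1/2}.
\]
With \eqref{reduced} and \eqref{schur} this becomes
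\[
\lim_{t\to\infty}\frac{e^{g(t\kappa(\xi))}}{(2\pi\tau t\kappa(\xi))^{(m-1)/2}}=\frac{(\det N)^{1/2}}{Z_{C}(\xi)}.
\]
The left side does not depend on $\xi$, and the right side is invariant under rescaling of $\xi$. This proves \eqref{ma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheretheorem}]
Here $m=n$, $B=\Om$, and $Z_{C}=\kappa^{-n}$. Translate as in Lemma \ref{asymptoticlemma}. By Lemma \ref{malemma} it may be assumed that $\tau>0$.

Suppose $z\in B\cap\partial C$, and let $0\neq\xi_{0}\in\partial U_{0}$ vanish at $z$. For $\xi\in U_{0}$ and $\lambda>0$, $\tau\kappa(\xi+\lambda\xi_{0})\leq\xi(z)$. This is impossible, since $Z_{C}(\xi+\lambda\xi_{0})\to0$ as $\lambda\to\infty$. So $B$ lies in the interior of $C$. By Lemma \ref{asymptoticlemma}, it comes arbitrarily close to every supporting hyperplane of $C$, and every form supporting it at a boundary point belongs to $U_{0}$. Thus the Legendre transform in the proof of Lemma \ref{malemma} parametrizes all of $\partial B$. By \eqref{ma} and \eqref{schur}, $\det(-\hess H)$ is a positive constant multiple of $H^{-(n+1)}$. This is the equation for the Legendre transform that characterizes the hyperbolic affine spheres in $\R^{n}$ with center at the origin \cite{Calabi}.
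\end{proof}

\section{Homogeneous boundaries and simplicial recession cones}\label{simplicialsection}

\begin{lemma}\label{homogeneouslemma}
If the volume-preserving affine automorphisms of a proper set $\Om$ act transitively on $\partial\Om$, then $\Om$ has the centroid property.
\end{lemma}
\begin{proof}
The supporting hyperplane is unique at some boundary point, and so at all of them. Fix $u_{0}\in U$, attaining its minimum at $z_{0}$. Given $u\in U$, choose a volume-preserving automorphism $\gamma$ such that $u$ attains its minimum at $\gamma z_{0}$. Then
\[
u\circ\gamma-h(u)=k\,(u_{0}-h(u_{0}))
\]
for some $k>0$. Changing variables by $\gamma$ shows $e^{th(u)}Z(tu)=F(tk)$, where $F(t)=e^{th(u_{0})}Z(tu_{0})$. As $F$ is strictly decreasing, $k$ is a well-defined homogeneous function of $u$. So \eqref{functional} holds with $G=\log F$.
\end{proof}

\begin{lemma}\label{splittinglemma}
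Let $C$ be the nonnegative orthant of $\R^{m}$, and let $Q=(Q_{1},\dots,Q_{m})$ be $C$-positive. If $\kappa$ satisfies \eqref{ma}, then $W=W_{1}\oplus\dots\oplus W_{m}$, where $Q_{i}$ is positive definite on $W_{i}$ and has kernel $\bigoplus_{j\neq i}W_{j}$.
\end{lemma}
\begin{proof}
The forms $Q_{i}$ are positive semidefinite with positive definite sum, and $Z_{C}=(\xi_{1}\cdots\xi_{m})^{-1}$. Equation \eqref{ma} says that the matrix
\[
M_{ij}=-a\,\xi_{i}\xi_{j}\,\partial_{i}\partial_{j}\log\kappa=\delta_{ij}+\tfrac12\xi_{i}\xi_{j}\tr\bigl(Q_{\xi}^{-1}Q_{i}Q_{\xi}^{-1}Q_{j}\bigr)
\]
has constant determinant. This is an identity of rational functions, so it persists outside $U_{0}$.

Define $W_{i}=\bigcap_{j\neq i}\ker Q_{j}$. The form $Q_{i}$ is positive definite on $W_{i}$. Let $W'$ be the $Q_{1}$-orthogonal complement of $W_{1}$. The splitting $W=W_{1}\oplus W'$ is orthogonal for every $Q_{j}$, and $Q_{2}+\dots+Q_{m}$ is positive definite on $W'$. Accordingly $M=D+M'$, where $D$ is the constant diagonal matrix with entries $1+\tfrac12\dim W_{1},1,\dots,1$, and $M'$ is the trace term computed on $W'$. At any real $\xi$ for which $Q_{\xi}$ is positive definite on $W'$, $M'$ is half the Gram matrix of the symmetric matrices $\xi_{i}Q_{\xi}^{-1/2}Q_{i}Q_{\xi}^{-1/2}$. It is therefore positive semidefinite, and
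\[
\det M\geq\det(I+M')\geq1+M'_{11}.
\]

Take $\xi=(s,1,\dots,1)$, and let $\lambda_{l}\geq0$ be the eigenvalues of $Q_{1}$ relative to $Q_{2}+\dots+Q_{m}$ on $W'$. Suppose the largest, $\lambda$, is positive. Then $Q_{\xi}$ is positive definite on $W'$ for $s>-1/\lambda$, while
\[
M'_{11}=\frac12\sum_{l}\Bigl(\frac{s\lambda_{l}}{1+s\lambda_{l}}\Bigr)^{2}\longrightarrow\infty\qquad\text{as}\quad s\downarrow-1/\lambda.
\]
This contradicts the constancy of $\det M$. So $Q_{1}$ vanishes on $W'$, that is, $W=W_{1}\oplus\ker Q_{1}$.

In the same way $W=W_{i}\oplus\ker Q_{i}$ for each $i$. If $y_{i}$ is the corresponding component of $y$ in $W_{i}$, then $y-\sum y_{i}$ lies in every $\ker Q_{i}$, so it is zero. The sum of the $W_{i}$ is direct because $W_{j}\subset\ker Q_{i}$ for $j\neq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classificationtheorem}]
Suppose $\Om$ has the centroid property. By Theorem \ref{structuretheorem}, $\Om=\Sg(B,Q)$, with $C$ the nonnegative orthant of $\R^{m}$. If $m=1$, then $B$ is a half-line and $\Om$ is a solid paraboloid, which is a Siegel domain. If $m\geq2$, then $C$ is decomposable, and by Lemma \ref{proportionallemma} it may be assumed that $h_{B}=\tau\kappa$. If $\tau=0$, then $\Om$ is a Siegel domain.

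If $\tau>0$, Lemmas \ref{malemma} and \ref{splittinglemma} give coordinates in which $Q_{i}(y)=|y_{i}|^{2}$ with $y_{i}\in\R^{p_{i}}$. Then $h_{B}$ is a positive multiple of $\prod\xi_{i}^{\alpha_{i}}$, where $\alpha_{i}=(p_{i}+2)/(n+m)$. By the weighted arithmetic-geometric mean inequality and Lemma \ref{basiclemma}\eqref{b2},
\[
B=\Bigl\{x\in C:\prod x_{i}^{\alpha_{i}}\geq c\Bigr\}
\]
for some $c>0$. A dilation $(x,y)\mapsto(\lambda^{2}x,\lambda y)$ now carries $\Om$ to \eqref{model}.

Conversely, a Siegel domain has $R=1$, so it has the centroid property by Theorem \ref{structuretheorem}. The set \eqref{model} is a superlevel set of $\sum(p_{i}+2)\log(x_{i}-|y_{i}|^{2})$. This function has negative definite Hessian and no critical points, which gives the claim about the boundary. The affine maps
\[
(x_{i},y_{i})\mapsto\bigl(\lambda_{i}^{2}x_{i}+2\lambda_{i}\langle w_{i},y_{i}\rangle+|w_{i}|^{2},\ \lambda_{i}y_{i}+w_{i}\bigr),\qquad\lambda_{i}>0,\ w_{i}\in\R^{p_{i}},
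\]
multiply $x_{i}-|y_{i}|^{2}$ by $\lambda_{i}^{2}$ and have determinant $\prod\lambda_{i}^{p_{i}+2}$. Those with determinant one preserve \eqref{model} and act transitively on its boundary, so Lemma \ref{homogeneouslemma} applies.
\end{proof}

\section{Examples}\label{examplesection}

\begin{example}
Let $n=3$ and $m=2$. By Theorem \ref{classificationtheorem}, a proper set with the centroid property is affinely equivalent to one of
\begin{align*}
&\{x_{1}\geq y^{2},\ x_{2}\geq0\},& &\{x_{1}\geq y^{2},\ x_{2}\geq y^{2}\},& &\{x_{2}>0,\ x_{2}^{2}(x_{1}-y^{2})^{3}\geq1\}.
\end{align*}
Only the last has smooth boundary. For it $\kappa=\xi_{1}^{3/5}\xi_{2}^{2/5}$. By \eqref{hsiegel} and Lemma \ref{equationlemma}, the centroids of its sections by the level planes of $\xi_{1}x_{1}+\xi_{2}x_{2}+\eta y$ lie on the line
\begin{align*}
&y=-\frac{\eta}{2\xi_{1}},& &2\xi_{1}\Bigl(x_{1}-\frac{\eta^{2}}{4\xi_{1}^{2}}\Bigr)=3\xi_{2}x_{2}.
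\end{align*}
In contrast with those of a quadric, these lines are neither concurrent nor parallel.
\end{example}

\begin{example}
Let $D$ be a convex domain containing no line and homogeneous under its affine automorphisms. Its characteristic function is $\psi(x)=\int e^{-\lambda(x)}d\lambda$, the integral being taken over the affine functions $\lambda$ nonnegative on $D$. By \cite{Vinberg}, $\psi$ is analytic and tends to infinity at $\partial D$, $\hess\log\psi$ is positive definite, and $\psi(\gamma x)=|\det\gamma|^{-1}\psi(x)$ for each automorphism $\gamma$.

By homogeneity $\psi$ has no critical points, so $D$ is unbounded. An automorphism joining two points of the same level set preserves volume. Since $\psi$ does not increase along recession directions of $\overline{D}$, a sublevel set $\{\psi\leq\psi(x_{0})\}$ is proper and has the same recession cone as $\overline{D}$. By Lemma \ref{homogeneouslemma} it has the centroid property. When $D$ is a cone its boundary is an affine sphere, by a theorem of T. Sasaki \cite{Sasaki}.

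Products of half-lines and paraboloids give the sets \eqref{model}. For $r\geq2$ and $p\geq1$, an example with a recession cone that is of intermediate dimension and not simplicial is
\[
\{(X,Y):X-YY^{t}\ \text{is positive definite},\ \det(X-YY^{t})\geq1\},
\]
where $X$ is a symmetric $r\times r$ matrix and $Y$ is an $r\times p$ matrix.
\end{example}

\end{document}
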